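\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Commutators and strong boundedness of powers of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Cornulier and
Khelif: for a finite perfect group $G$ and an arbitrary set $I$, all
isometric actions of $G^I$ on metric spaces have bounded orbits.

For any finite group $G$, the same proof shows that $[G,G]^I$ has bounded
orbits whenever $G^I$ acts by isometries. This answers a question of
Cornulier in the negative.
\end{abstract}
\maketitle

\section{Introduction}

A group is called \emph{strongly bounded} when it cannot act by isometries
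on a metric space with an unbounded orbit. Bergman \cite{Bergman}
established this property, in an algebraic form, for infinite symmetric
groups; the name and the geometric formulation come from \cite{Cor}.

Let $G$ be a finite perfect group and $I$ a set. Koppelberg and Tits
\cite{KT} showed that no increasing sequence of proper subgroups exhausts
$G^I$. Cornulier \cite[Theorem 4.1]{Cor} and, independently, Khelif
\cite{Khelif} went further and showed that $G^I$ is strongly bounded. Both
first prove an analogous theorem for the Boolean ring of subsets of $I$,
and then transfer it to the group.\footnote{For Khelif's argument we rely
on the description in \cite[\S 4]{Cor}. Statements of \cite{Cor} are
numbered as in the arXiv version.}

In Section \ref{s:power}, we give a proof which works directly in the group
and uses no outside result. We keep the splitting and diagonal arguments
that \cite{Cor}, following \cite{KT}, uses for the Boolean ring, but apply
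them to the lengths of the restrictions of a single commutator. The ring
theorem, the transfer and the structure theory of finite groups then become
unnecessary; see Remark \ref{r:compare}.

The argument also gives more: for every finite group $G$, it bounds the
orbits of $[G,G]^I$ in any isometric action of $G^I$. In Section
\ref{s:pairs}, we observe that this is optimal, and that it disproves the
conjecture made in \cite[Question 4.14]{Cor}.

\section{Length functions}

\begin{defn}
A \emph{length function} on a group $H$ is a map $\ell:H\to[0,\infty)$ such
that $\ell(1)=0$, $\ell(h^{-1})=\ell(h)$ and $\ell(hk)\le\ell(h)+\ell(k)$
for all $h,k\in H$.
\end{defn}

If $H$ acts by isometries on a metric space and $p$ is a point, then
$h\mapsto d(p,hp)$ is a length function. Conversely, a length function
$\ell$ yields a left-invariant metric on $H$, given by
$d(h,k)=1+\ell(h^{-1}k)$ for $h\neq k$. So $H$ is strongly bounded exactly
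when all its length functions are bounded.

\section{Powers of a finite group}\label{s:power}

\begin{thm}\label{t:main}
Let $G$ be a finite group and $I$ a set. Every length function $\ell$ on
$G^I$ is bounded on $[G,G]^I$. In particular, if $G$ is perfect, then $G^I$
is strongly bounded.
\end{thm}

For $g\in G$ and $A\subseteq I$, let $g_A\in G^I$ be equal to $g$ on $A$
and to $1$ elsewhere. We write $[a,b]=aba^{-1}b^{-1}$. Checking each
coordinate, we see that
\begin{equation}\label{e:comm}
[a,b]_{A\cap B}=[a_A,b_B]\qquad(a,b\in G,\quad A,B\subseteq I).
\end{equation}

\begin{lem}\label{l:comm}
Let $\ell$ be a length function on $G^I$, and let $c=[a,b]$ with
$a,b\in G$. Then $\sup_{S\subseteq I}\ell(c_S)<\infty$.
\end{lem}

\noindent\textbf{Proof}:~Call $J\subseteq I$ \emph{large} if
$\sup_{S\subseteq J}\ell(c_S)=\infty$, and assume that $I$ is large.

We first find infinitely many disjoint large sets. Given a large set $J$
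and $n\in\mathbf{N}$, choose $K\subseteq J$ with
$\ell(c_K)\ge n+\ell(c_J)$. As $c_K=c_Jc_{J\setminus K}^{-1}$, both $c_K$
and $c_{J\setminus K}$ have length at least $n$. As
$c_S=c_{S\cap K}\,c_{S\setminus K}$ for all $S\subseteq J$, one of $K$ and
$J\setminus K$ is large. Calling the other one $C$, we have
$\ell(c_C)\ge n$, and $J\setminus C$ is still large. Starting from $I$ and
removing such a piece for $n=0,1,2,\dots$ in turn, we obtain pairwise
disjoint sets $C_n$ with $\ell(c_{C_n})\ge n$. Split $\mathbf{N}$ into
disjoint infinite sets $N_0,N_1,\dots$ The sets
$B_k=\bigcup_{n\in N_k}C_n$ are then pairwise disjoint and large.

Now choose $A_k\subseteq B_k$ with $\ell(c_{A_k})\ge k+2\ell(b_{B_k})$, and
put $A=\bigcup_kA_k$. Since $A\cap B_k=A_k$, identity \eqref{e:comm} gives
$$k+2\ell(b_{B_k})\le\ell(c_{A_k})=\ell([a_A,b_{B_k}])
\le 2\ell(a_A)+2\ell(b_{B_k}).$$
Hence $k\le 2\ell(a_A)$ for every $k\in\mathbf{N}$, which is
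absurd.~$\blacksquare$

\medskip

\noindent\textbf{Proof} of Theorem \ref{t:main}. For $g\in G$, put
$M(g)=\sup_{S\subseteq I}\ell(g_S)$. Each map $g\mapsto g_S$ is a
homomorphism, so the elements $g$ with $M(g)<\infty$ form a subgroup of
$G$. By Lemma \ref{l:comm}, this subgroup contains $[G,G]$. Any
$x\in[G,G]^I$ is the product, over $g\in[G,G]$, of the elements
$g_{\{i\,|\,x(i)=g\}}$. Therefore
$\ell(x)\le\sum_{g\in[G,G]}M(g)$, a finite bound independent
of~$x$.~$\blacksquare$

\begin{rem}\label{r:compare}
The ingredients of Lemma \ref{l:comm} are not new. Removing pieces from a
large set, regrouping them and diagonalizing is the pattern of the proof of
\cite[Proposition 4.4]{Cor}. The numerical form of the removal step is
borrowed from the classical proof that a complex measure has finite total
variation \cite[Theorem 6.4]{Rudin}. Intersecting supports by means of
commutators is a standard device, present in iterated form in \cite{KT}
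and \cite{Cor}.

The saving comes from the way they are combined. In \cite{Cor}, the ring
theorem expresses subsets of $I$ through repeated intersections. To follow
these in the group, one uses a word $f$ with constants such that
$f(a_A,b_B)=b_{A\cap B}$, whose output can serve again as an input. This
calls for the construction of $f$ in non-nilpotent groups, a normal form
for Boolean expressions, estimates through the successive operations, and
an induction on $|G|$
\cite[Lemmas 4.8, 4.10, 4.12 and Theorem 4.13]{Cor}. But the diagonal
argument itself intersects only once. So the three elements $a$, $b$, $c$
are allowed to be different, and an ordinary commutator is enough.
\end{rem}

\section{Strongly bounded pairs}\label{s:pairs}

Let $X$ be a subset of a group $H$. In the terminology of
\cite[Remark 4.15]{Cor}, the pair $(H,X)$ is \emph{strongly bounded} when
$Xp$ is bounded for each isometric action of $H$ and each point $p$; that
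is, when all length functions on $H$ are bounded on $X$. Theorem
\ref{t:main} determines these pairs for $H=G^I$.

\begin{cor}\label{c:pairs}
Let $G$ be a finite group, $I$ a set and $X\subseteq G^I$. The pair
$(G^I,X)$ is strongly bounded if and only if $X$ has finite image in
$Q=(G/[G,G])^I$. In particular, for $I$ infinite and $N$ a subgroup of $G$,
the pair $(G^I,N^I)$ is strongly bounded if and only if $N\subseteq[G,G]$.
\end{cor}

\noindent\textbf{Proof}:~Let $\pi:G^I\to Q$ be the projection. If $\pi(X)$
is finite, then $X$ lies in finitely many cosets of $[G,G]^I$, and Theorem
\ref{t:main} applies.

Assume that $\pi(X)$ is infinite. By Pr\"ufer's theorem
\cite[Theorem 6]{Kap}, an abelian group of finite exponent is a direct sum
of finite cyclic groups; decompose $Q$ in this way. Then $\pi(X)$ has a
nontrivial projection on infinitely many distinct summands $Z_1,Z_2,\dots$
For $h\in G^I$, let $\ell(h)$ be the greatest $n$ such that $\pi(h)$ has a
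nontrivial component in $Z_n$, or $0$ if there is no such $n$. This is a
length function, and it is unbounded on $X$.

Finally, $\pi(N^I)=(N[G,G]/[G,G])^I$. For $I$ infinite, this is finite
precisely when $N\subseteq[G,G]$.~$\blacksquare$

\begin{rem}
Cornulier \cite[Theorem 4.13 and Remark 4.15]{Cor} proved that $(G^I,N^I)$
is strongly bounded when $N$ lies in every term of the lower central series
of $G$. He conjectured that this condition is also necessary for infinite
$I$, noting that $N\subseteq[G,G]$ is necessary
\cite[Question 4.14]{Cor}. By Theorem \ref{t:main}, every non-abelian
finite nilpotent group $G$ gives a counterexample, with $N=[G,G]$. One may
take the quaternion group of order $8$ and $N=\{\pm1\}$.
\end{rem}

\begin{thebibliography}{Khe06}

\bibitem[Ber06]{Bergman} George M. {\sc Bergman}.
\newblock {\em Generating infinite symmetric groups}.
\newblock Bull. London Math. Soc. {\bf 38}, 429--440, 2006.

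\bibitem[Cor06]{Cor} Yves {\sc de Cornulier}.
\newblock {\em Strongly bounded groups and infinite powers of finite
groups}.
\newblock Comm. Algebra {\bf 34}, 2337--2345, 2006; arXiv math/0411466.

\bibitem[Kap]{Kap} Irving {\sc Kaplansky}.
\newblock ``Infinite Abelian Groups'', revised edition.
\newblock University of Michigan Press, 1969.

\bibitem[Khe06]{Khelif} Anatole {\sc Khelif}.
\newblock {\em \`A propos de la propri\'et\'e de Bergman}.
\newblock C. R. Math. Acad. Sci. Paris {\bf 342}(6), 377--380, 2006.

\bibitem[KT74]{KT} Sabine {\sc Koppelberg}, Jacques {\sc Tits}.
\newblock {\em Une propri\'et\'e des produits directs infinis de groupes
finis isomorphes}.
\newblock C. R. Acad. Sci. Paris, S\'er. A {\bf 279}, 583--585, 1974.

\bibitem[Rud]{Rudin} Walter {\sc Rudin}.
\newblock ``Real and Complex Analysis'', third edition.
\newblock McGraw-Hill, 1987.

\end{thebibliography}
\end{document}
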